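\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mb}{\mathcal B}
\newcommand{\mc}{\mathcal C}
\newcommand{\md}{\mathcal D}
\newcommand{\mg}{\mathcal G}
\newcommand{\mk}{\mathcal K}
\newcommand{\ml}{\mathcal L}
\newcommand{\mo}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\intt}{\int_{\T^d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Euler-alignment equations with short-range communication]{Unconditional flocking and large-time behavior of the Euler-alignment model with pressure and short-range communication}
\author{Claude}
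\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the barotropic Euler equations with a Cucker--Smale alignment force on the torus, in any dimension. The communication weight needs a positive lower bound only on one spherical shell, however thin, so it may vanish at both long and short distances. We prove that every weak solution satisfying the energy inequality converges exponentially fast to the uniform flock. We assume no smallness, regularity, pointwise density bound, or connectivity of the flock. The rate is independent of the data and has the optimal order in the communication range. The proof perturbs a Lyapunov function of the mass and momentum fluctuations by a nonlinear Bogovskii-type term, and uses a two-point rigidity argument to show that the pressure creates connectivity.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

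This paper deals with the large-time behavior of an inviscid compressible fluid whose particles align their velocities with those of their neighbors. We write $\rho(x,t)$ and $u(x,t)$ for the density and the velocity at $(x,t)\in\T^d\times\R_+$, where $\T^d=\R^d/\mathbb Z^d$ and $d\ge1$. They satisfy
\begin{equation}\label{main_eq}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u+R)+\nabla p(\rho)=A,
\end{aligned}
\end{equation}
with the pressure and the alignment force
\[
p(\rho)=\kappa\rho^\gamma\quad(\kappa>0,\ \gamma\ge1),\qquad
A(x,t)=\rho(x,t)\intt\phi(x,y,t)\big(u(y,t)-u(x,t)\big)\rho(y,t)\,dy.
\]
The Euler-alignment model is the case $R=0$. We allow any symmetric matrix field $R\ge0$, since our proof needs no closure relation for it. The total mass is normalized to one.

Let $|x-y|$ be the distance on $\T^d$. We fix $0\le r_1<r_2\le1/2$ and $\phi_0,\phi_1>0$, and put
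\[
\mo:=\{(x,y):r_1<|x-y|<r_2\},\qquad \omega:=r_2-r_1.
\]
The communication weight $\phi$ is measurable, may depend on the solution, and satisfies
\begin{equation}\label{ass_phi}
\phi(x,y,t)=\phi(y,x,t)\ge\phi_0\mathbf 1_{\mo}(x,y),\qquad
\Phi(x,t):=\intt\phi(x,y,t)\rho(y,t)\,dy\le\phi_1 .
\end{equation}
For example, \eqref{ass_phi} holds for every continuous radial weight $\phi(|x-y|)\ge0$ which does not vanish identically on $[0,1/2]$.

\subsection{Formal derivation of the model \eqref{main_eq}}
Introduce the relative internal energy
\[
H(\rho):=\kappa\,\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}\quad(\gamma>1),\qquad
H(\rho):=\kappa(\rho\ln\rho-\rho+1)\quad(\gamma=1).
\]
A distribution $f(x,\xi,t)$ of Cucker--Smale particles \cite{CS,HT} with a local repulsion solves
\[
\pa_tf+\xi\cdot\nabla_xf+\nabla_\xi\cdot\big((F[f]-\nabla_xH'(\rho))f\big)=0,\qquad
F[f]=\iint\phi(x,y,t)(\xi_*-\xi)f(y,\xi_*,t)\,d\xi_*dy.
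\]
Set $\rho=\int f\,d\xi$, $\rho u=\int\xi f\,d\xi$ and $R=\int(\xi-u)\otimes(\xi-u)f\,d\xi$. Since $\rho\nabla H'(\rho)=\nabla p(\rho)$, the moments of order zero and one give \eqref{main_eq}. The moment $|\xi|^2/2$ gives $\frac{d}{dt}E+\md=0$, where
\begin{align*}
E(t)&:=\intt\Big(\frac12\rho|u|^2+\frac12\tr R+H(\rho)\Big)dx,\\
\md(t)&:=\frac12\iint\phi\,|u(x)-u(y)|^2\rho(x)\rho(y)\,dxdy+\intt\Phi\,\tr R\,dx.
\end{align*}
Monokinetic distributions have $R=0$. The isothermal model with $R=0$ was obtained rigorously, as a limit of strong noise and strong local alignment, in \cite{KMT}.

Flocking is well understood when all particles communicate. For fluids with pressure, we refer to \cite{Choi19} for classical solutions, to \cite{AC} for one-dimensional $BV$ solutions, and to \cite{Tad23} for heavy-tailed weights and general pressure tensors.

For compactly supported weights, $\md$ does not control the velocity fluctuation, because different parts of the flock may be out of contact. Proving flocking without assuming such contact is a basic open problem of the subject. The multidimensional results in \cite{MPT,ST,Tad21} assume chain connectivity or a lower bound on the density along the evolution. Unconditional results are available in one dimension, without pressure in \cite{DS,ST} and with pressure and singular or viscous dissipation in \cite{CDS}. They are also available for kinetic models with noise \cite{Shv1}, where diffusion fills the vacuum; see \cite{ChS} for a related kinetic-fluid model. With neither noise nor pressure, flocking can fail, and it is conjectured for generic data \cite{Shv2}. To our knowledge, the problem has remained open for \eqref{main_eq} with large data. We solve it here.

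\subsection{Main results}
We work in the following class, which allows shocks, vacuum and unbounded densities.

\begin{definition}\label{def_sol}
A triple $(\rho,u,R)$ with $\rho\ge0$ and $R=R^T\ge0$ is an admissible weak solution if
\begin{itemize}
\item[(i)] $\rho\in C_w([0,\infty);L^1)$, $\int\rho\,dx=1$, and $\rho|u|^2+\tr R+H(\rho)\in L^\infty(0,\infty;L^1)$;
\item[(ii)] \eqref{main_eq} holds in distributions on $\T^d\times(0,\infty)$, with a weight satisfying \eqref{ass_phi};
\item[(iii)] $E(t)+\int_s^t\md\,d\tau\le E(s)$ for almost all $0<s<t$.
\end{itemize}
\end{definition}

The mean velocity $m_c:=\int\rho u\,dx$ is conserved. Our Lyapunov function is
\[
\ml(t):=\intt\Big(\frac12\rho|u-m_c|^2+\frac12\tr R+H(\rho)\Big)dx,\qquad
\ml_0:=\operatorname*{ess\,sup}_{t>0}\ml(t).
\]
By the \emph{parameters} we mean $d,\gamma,\kappa,\phi_0,\phi_1,r_1,r_2$. The first theorem says that a solution cannot keep holes of a fixed size without dissipating energy.

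\begin{theorem}\label{thm_fill}
Let $\Lambda,\ell>0$. There are $T,\delta,a>0$, depending only on $\Lambda,\ell$ and the parameters, with the following property. If an admissible weak solution satisfies $\ml_0\le\Lambda$ and $\int_s^{s+T}\md\,dt\le\delta$ for some $s\ge0$, then there is $t_*\in[s,s+T]$ such that
\[
\inf_{x\in\T^d}\int_{B(x,\ell)}\rho(y,t_*)\,dy\ge a.
\]
\end{theorem}

The proof is in Section \ref{sec:fill}. The difficulty is that the pressure, which should push mass into the holes, might be balanced by the convective stress or by the acceleration of a rigid cluster. We therefore study the relative momentum of \emph{pairs} of points. When the dissipation vanishes, communicating points have the same acceleration, and we show that one communicating pair then forces the density to have full support. If no pair communicates, a two-point virial identity shows that the clusters expand forever, which is impossible.

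Our second theorem is the main result.

\begin{theorem}\label{thm_large}
Every admissible weak solution with $\ml_0\le\Lambda$ satisfies
\[
\ml(t)\le C\ml_0e^{-\lambda t}\quad\mbox{for a.e. }t>0,\qquad
\lambda=\frac{c}{1+\phi_1+\phi_0^{-1}\omega^{-d-2}}.
\]
Here $c>0$ depends only on $d$ and $\kappa$, and $C$ depends only on $\Lambda$ and the parameters. In particular, $\|\rho-1\|_{L^1}^2+\int\rho|u-m_c|^2dx$ decays at the rate $e^{-\lambda t}$.
\end{theorem}

The scheme of the proof comes from Choi's work \cite{Choi16} on the Euler equations coupled to a viscous fluid by a drag force. There the coupling is read as a damping of relative velocities, and the distance to equilibrium is measured by fluctuations from averages. The missing dissipation of the density is then recovered by pairing the momentum with a Bogovskii field $\mb$, which solves $\nabla\cdot\mb=\rho-1$. That argument uses bounded densities and velocities and a small energy, and it obtains connectivity from the viscous Poincar\'e inequality.

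We replace the linear equation for $\mb$ by $\det(I+\nabla\mb)=\rho$, so that $\mb$ is an optimal displacement. Such cross terms were used for damped Euler flows by Carrillo, Choi and Tse \cite{CCT}, and for Langevin dynamics by Lu \cite{Lu}. Their coercivity rests on McCann's displacement convexity \cite{McC}. The resulting bound on $\rho^{\gamma+1/d}$ is a form of Serre's compensated integrability \cite{Ser}. Our two-point virial is modeled on the interaction Morawetz estimate \cite{CKSTT}. The new ingredient is the rigidity argument behind Theorem \ref{thm_fill}, which replaces the viscosity.

\begin{remark}
1. The order of $\lambda$ is optimal. Let $d\ge2$ and $\phi=\phi_0\mathbf 1_{|x-y|<r}$ with $\phi_0\le1$ and $r\le1/2$. Theorem \ref{thm_large} gives $\lambda\ge c\phi_0r^{d+2}/3$. On the other hand, $\rho=1$, $R=0$, $u=e^{-\nu t}\sin(2\pi x_2)e_1$ is an exact solution with
\[
\nu=\phi_0\int_{|z|<r}(1-\cos2\pi z_2)\,dz\le C_d\,\phi_0r^{d+2}.
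\]

2. The pressure may be arbitrarily weak, but it cannot be removed. If $\kappa=0$, $d\ge2$ and the range of $\phi$ is less than $1/4$, two distant parallel strips sliding in opposite directions form a steady solution.

3. The theorems apply to every solution in the class, and we do not prove existence for general data. See \cite{AC,CFGS,Choi19} for existence results in various settings. The constants in Theorem \ref{thm_fill} come from a compactness argument, so the prefactor $C$ in Theorem \ref{thm_large} is not explicit.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:pre} collects elementary inequalities, the properties of $\mb$, and energy estimates. In Section \ref{sec:fill} we recover the dissipation of the density and prove Theorem \ref{thm_fill}. Section \ref{sec:lg} contains the proof of Theorem \ref{thm_large}. A computation for smooth fields is deferred to Appendix \ref{app}.

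Integrals without a domain are taken over $\T^d$ or $\T^d\times\T^d$. In expressions involving two points, a prime denotes evaluation at $y$; thus $\rho\rho'=\rho(x,t)\rho(y,t)$. We write $(\nabla\cdot S)_i=\sum_j\pa_jS_{ij}$, and $C_d$ denotes constants depending only on $d$.

\section{Preliminaries}\label{sec:pre}

The dissipation of the density will be measured by
\[
G(\rho):=d\,p(\rho)(\rho^{1/d}-1)-\kappa(\rho-1).
\]

\begin{lemma}\label{lem_G}
For $\rho\ge0$ we have
\[
0\le\kappa(\rho\ln\rho-\rho+1)\le H(\rho)\le G(\rho),\qquad
\rho^{\gamma+1/d}\le C(d,\gamma,\kappa)\,(1+G(\rho)).
\]
\end{lemma}
\begin{proof}
For $\gamma>1$, the inequalities $\ln z\le z-1\le z\ln z$ with $z=\rho^{\gamma-1}$ give
\[
\rho\ln\rho\le\kappa^{-1}H(\rho)+\rho-1\le\rho^\gamma\ln\rho.
\]
For $\gamma=1$ these are equalities. Now use $\ln\rho\le d(\rho^{1/d}-1)$. The last assertion follows from the growth of $G$ at infinity.
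\end{proof}

We next recall the periodic Monge--Amp\`ere problem.

\begin{lemma}\label{lem_B}
Let $\rho\in C^\infty(\T^d)$ be positive with $\int\rho\,dx=1$. There is a unique $\psi\in C^\infty(\T^d)$ such that
\[
I+\nabla^2\psi>0,\qquad\det(I+\nabla^2\psi)=\rho,\qquad\int\psi\,dx=0.
\]
The field $\mb[\rho]:=\nabla\psi$ satisfies
\begin{equation}\label{tal}
\int\rho\,|\mb[\rho]|^2dx\le C_d\int\rho\ln\rho\,dx.
\end{equation}
If $\rho$ depends smoothly on $t$, then so does $\psi$.
\end{lemma}

For existence, uniqueness and regularity, see \cite{CE,Li}. By \cite{CE}, the map $x\mapsto x+\nabla\psi(x)$ transports $\rho$ optimally to the Lebesgue measure, so the left side of \eqref{tal} is $W_2^2(\rho,1)$. Hence \eqref{tal} is Talagrand's inequality, which follows from the logarithmic Sobolev inequality on $\T^d$ by \cite{OV}. Smooth dependence on $t$ follows from the implicit function theorem in H\"older spaces. Indeed, the linearization $v\mapsto\nabla\cdot(\operatorname{cof}(I+\nabla^2\psi)\nabla v)$ is invertible on functions of mean zero.

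We turn to the energy estimates. By the symmetry of $\phi$, the force $A$ belongs to $L^\infty(0,\infty;L^1)$ and has mean zero. Thus $m_c$ is constant and $\ml=E-|m_c|^2/2$. The change of variables $x\mapsto x-m_ct$, $u\mapsto u-m_c$ preserves \eqref{ass_phi}, Definition \ref{def_sol} and both theorems, so we assume from now on that $m_c=0$. Then
\[
\ml=\frac12\mk+\int H(\rho)\,dx,\qquad\mk:=\int(\rho|u|^2+\tr R)\,dx.
\]
We use the nonincreasing right-continuous representative of $\ml$. It satisfies $\ml(0)=\ml_0$ and
\begin{equation}\label{energy}
\ml(t)+\int_s^t\md\,d\tau\le\ml(s)\qquad\mbox{for all }0\le s<t.
\end{equation}

\begin{lemma}\label{lem_energy}
For almost every $t$,
\begin{equation}\label{est_D}
\iint_\mo\Big(\frac12\rho\rho'|u-u'|^2+\rho'\tr R\Big)dxdy\le\frac{\md}{\phi_0},\qquad
\int\frac{|A|^2}{\rho}\,dx\le2\phi_1\md.
\end{equation}
Moreover, for all $s,t\ge0$ and $\chi\in C^1(\T^d)$,
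\begin{equation}\label{est_lip}
\int H(\rho(t))\,dx\le\ml_0,\qquad
\Big|\int\chi\,(\rho(t)-\rho(s))\,dx\Big|\le\sqrt{2\ml_0}\,\|\nabla\chi\|_{L^\infty}|t-s|.
\end{equation}
\end{lemma}
\begin{proof}
The first inequality is the lower bound in \eqref{ass_phi}. The second follows from $|A|^2\le\rho^2\,\Phi\int\phi|u-u'|^2\rho'dy$. The bound on $\int H(\rho)\,dx$ extends to every time by weak continuity and convexity. The last estimate follows from the continuity equation and $\int\rho|u|\,dx\le\sqrt{\mk}$.
\end{proof}

The alignment force is a damping of the full velocity fluctuation once the density is spread out. To state this, set
\[
N:=\lfloor6\sqrt d/\omega\rfloor+1,\qquad h:=1/N,\qquad r_*:=(r_1+r_2)/2,
\]
and divide $\T^d$ into $N^d$ grid cubes $Q$ of side $h$.

\begin{lemma}\label{lem_poin}
If $0<a\le\int_Q\rho\,dx\le b$ for all grid cubes $Q$ at a given time, then at that time
\[
\mk\le C_d\,\frac{bN^2}{\phi_0a^2}\,\md.
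\]
\end{lemma}
\begin{proof}
Put
\[
\mu_Q=\int_Q\rho\,dx,\qquad v_Q=\frac1{\mu_Q}\int_Q\rho u\,dx,\qquad\sigma_Q=\int_Q\rho|u-v_Q|^2dx,
\]
and $Q^+=Q+\lfloor r_*/h\rfloor he_1$. Let $\mathcal N(Q)$ consist of $Q$ and the $2d$ cubes sharing a face with it. For $x\in Q^+$ and $y\in\tilde Q\in\mathcal N(Q)$ we have $|x-y-r_*e_1|\le3\sqrt d\,h<\omega/2$. Thus the disjoint sets $Q^+\times\tilde Q$ lie in $\mo$. Since
\[
\iint_{Q^+\times\tilde Q}\rho\rho'|u-u'|^2dxdy
=\mu_{\tilde Q}\sigma_{Q^+}+\mu_{Q^+}\sigma_{\tilde Q}+\mu_{Q^+}\mu_{\tilde Q}|v_{Q^+}-v_{\tilde Q}|^2,
\]
the first inequality of \eqref{est_D} yields
\[
a\int\tr R\,dx+a\sum_Q\sigma_Q+a^2\sum_Q\sum_{\tilde Q\in\mathcal N(Q)}|v_{Q^+}-v_{\tilde Q}|^2\le\frac{2\md}{\phi_0}.
\]
Let $\bar v$ be the arithmetic mean of the $v_Q$. We compare $v_Q$ and $v_{\tilde Q}$ through $v_{Q^+}$, and use the discrete Poincar\'e inequality on $(\mathbb Z/N\mathbb Z)^d$, to get
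\[
\sum_Q|v_Q-\bar v|^2\le N^2\sum_Q\sum_{\tilde Q\in\mathcal N(Q)}|v_Q-v_{\tilde Q}|^2\le\frac{C_dN^2}{\phi_0a^2}\,\md.
\]
Finally, $m_c=0$ implies
\[
\int\rho|u|^2dx\le\int\rho|u-\bar v|^2dx=\sum_Q\big(\sigma_Q+\mu_Q|v_Q-\bar v|^2\big).
\]
Since $a\le b$, the lemma follows.
\end{proof}

\section{Dissipation of the density and filling of the vacuum}\label{sec:fill}

\subsection{Dissipation of the density}
We begin with the evolution of the cross term for smooth fields. The proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem_cross}
Let $(\rho,m,S,g)$ be smooth, with $\rho>0$, $\int\rho\,dx=1$ and $S=S^T\ge m\otimes m/\rho$. Suppose that
\[
\pa_t\rho+\nabla\cdot m=0,\qquad\pa_tm+\nabla\cdot S+\nabla p(\rho)=g.
\]
Then
\[
\frac{d}{dt}\int m\cdot\mb[\rho]\,dx\ge\int G(\rho)\,dx-\int\tr S\,dx+\int g\cdot\mb[\rho]\,dx.
\]
\end{lemma}

Thus $\ml-\sigma\int\rho u\cdot\mb[\rho]\,dx$ formally dissipates $\sigma\int G(\rho)\,dx$, at the price of $\sigma\mk$. Since $\mk$ is controlled by $\md$ only at certain times, we use a version localized in time.

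\begin{proposition}\label{prop_G}
There is $C_*=C_*(d,\kappa)$ such that every admissible weak solution satisfies, for all $\zeta\in C_c^\infty(0,\infty)$,
\begin{equation}\label{est_G}
\int_0^\infty\zeta^2\int G(\rho)\,dxdt\le C_*\int_0^\infty\Big(\big(\zeta^2+|\pa_t\zeta|^2\big)\mk+\phi_1\zeta^2\md\Big)dt.
\end{equation}
\end{proposition}
\begin{proof}
Let a superscript $\e$ denote convolution with a nonnegative mollifier of width $\e$ in time and with the heat kernel of $\T^d$ at time $\e$ in space. For small $\e$ and $t$ near $\supp\zeta$, the density $\rho^\e$ is smooth and positive and has mass one. Set
\[
m^\e=(\rho u)^\e,\qquad\pi_\e=(p(\rho))^\e-p(\rho^\e),\qquad S_\e=(\rho u\otimes u+R)^\e+\pi_\e I.
\]
Jensen's inequality gives $\pi_\e\ge0$. The Cauchy--Schwarz inequality and \eqref{est_D} give
\[
S_\e\ge\frac{m^\e\otimes m^\e}{\rho^\e},\qquad
\int\frac{|m^\e|^2}{\rho^\e}\,dx\le\mk^\e,\qquad
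\int\frac{|A^\e|^2}{\rho^\e}\,dx\le2\phi_1\md^\e.
\]
Hence Lemma \ref{lem_cross} applies to $(\rho^\e,m^\e,S_\e,A^\e)$. Write
\[
\mg_\e=\int G(\rho^\e)\,dx,\qquad\mc_\e=\int m^\e\cdot\mb[\rho^\e]\,dx.
\]
By \eqref{tal} and Lemma \ref{lem_G}, $\int\rho^\e|\mb[\rho^\e]|^2dx\le C\mg_\e$ with $C=C(d,\kappa)$. Therefore
\[
|\mc_\e|\le(C\mk^\e\mg_\e)^{1/2},\qquad
\mg_\e\le\frac{d}{dt}\mc_\e+\mk^\e+d\int\pi_\e\,dx+(2C\phi_1\md^\e\mg_\e)^{1/2}.
\]
We multiply the second inequality by $\zeta^2$, integrate by parts in time, and absorb $\mg_\e$ by Young's inequality. This gives
\[
\int_0^\infty\zeta^2\mg_\e\,dt\le C_*\int_0^\infty\Big(\big(\zeta^2+|\pa_t\zeta|^2\big)\mk^\e+\phi_1\zeta^2\md^\e\Big)dt+2d\int_0^\infty\zeta^2\int\pi_\e\,dxdt.
\]
As $\e\to0$, we have $\rho^\e\to\rho$ in $L^\gamma_{loc}$, and so $\pi_\e\to0$ in $L^1_{loc}$. Since $G\ge0$, Fatou's lemma gives \eqref{est_G}.
\end{proof}

\subsection{Two-point identities and rigidity}
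We write $p=p(\rho(x,t))$ and $p'=p(\rho(y,t))$, and introduce the relative momentum
\[
J(x,y,t):=\rho\rho'(u-u').
\]

\begin{lemma}\label{lem_two}
In the sense of distributions on $\T^d\times\T^d\times(0,\infty)$,
\begin{equation}\label{eq_J}
\pa_tJ+\nabla_x\cdot(J\otimes u+\rho'R)+\nabla_y\cdot(J\otimes u'-\rho R')+\nabla_x(\rho'p)-\nabla_y(\rho p')=\rho'A-\rho A'.
\end{equation}
For even $w\in C^\infty(\T^d)$, with $w$ and its derivatives evaluated at $x-y$,
\begin{equation}\label{eq_vir}
\begin{aligned}
\frac{d^2}{dt^2}\iint w\,\rho\rho'\,dxdy
={}&\iint\nabla^2w:\big(\rho\rho'(u-u')\otimes(u-u')+\rho'R+\rho R'\big)\,dxdy\\
&+2\iint\big(\Delta w\;p\,\rho'+\nabla w\cdot A\,\rho'\big)\,dxdy.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
All fluxes in \eqref{main_eq}, and the force $A$, lie in $L^\infty(0,\infty;L^1)$. So the pairings of $\rho$ and $\rho u$ with smooth functions are Lipschitz in time, and the product rule applies to them. Applied to $J=\rho'(\rho u)-\rho(\rho'u')$, it gives \eqref{eq_J} for test functions of the form $\alpha(x)\beta(y)\eta(t)$. The general case follows by density. In the same way,
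\[
\frac{d}{dt}\iint w\,\rho\rho'\,dxdy=\iint\nabla w\cdot J\,dxdy.
\]
Testing \eqref{eq_J} with $\nabla w(x-y)$ and using the symmetry in $x,y$ gives \eqref{eq_vir}.
\end{proof}

If $\md=0$, only the pressure terms of \eqref{eq_J} survive on $\mo$. The next lemma shows that the remaining relation is very rigid.

\begin{lemma}\label{lem_rigid}
Let $\rho,P\in L^1(\T^d)$ be nonnegative, with $\{P>0\}=\{\rho>0\}$ up to a null set. Suppose that
\begin{equation}\label{eq_static}
\rho(y)\nabla P(x)=\rho(x)\nabla P(y)\qquad\mbox{in distributions on }\mo.
\end{equation}
Then either $\rho(x)\rho(y)=0$ a.e.\ on $\mo$, or $\supp\rho=\T^d$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the support of the measure $\rho\,dx$, and put $Z:=(\Sigma\times\Sigma)\cap\mo$. If $Z$ is empty, the first alternative holds. Assume that $Z$ is not empty.

\smallskip
\noindent$\diamond$ \emph{Local structure.} Let $(x,y)\in Z$, and take small balls $B_1\ni x$, $B_2\ni y$ with $B_1\times B_2\subset\mo$. For $\alpha\in C_c^\infty(B_1)$ and $\beta\in C_c^\infty(B_2)$, equation \eqref{eq_static} reads
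\[
\langle\nabla P,\alpha\rangle\int\beta\rho=\langle\nabla P,\beta\rangle\int\alpha\rho .
\]
Both balls carry positive mass. Hence there is a vector $b=b(x,y)\in\R^d$ such that
\begin{equation}\label{eq_b}
\nabla P=\rho\,b\qquad\mbox{in }B_1\cup B_2.
\end{equation}
Since $x\in\Sigma$, the vector $b$ is uniquely determined. It is therefore locally constant on $Z$.

If $b=0$, then $P$ is constant in each ball. If $b\ne0$, then in each ball $P(z)=q(z\cdot b)$ with $q\in W^{1,1}_{loc}$ and $\dot q(z\cdot b)=\rho(z)$. Thus $P$ has a continuous representative on an open set containing both projections of $Z$, and we use this representative. A point of that open set where $P>0$ is an interior point of $\Sigma$.

\smallskip
\noindent$\diamond$ \emph{Sliding a pair.} The function $P$ does not vanish identically in $B_1$ or in $B_2$. So we can fix $(x,y)\in Z$ with $P(x)>0$ and $P(y)>0$. Let $b=b(x,y)$, and let $e\in\R^d$ satisfy $e\cdot b\ge0$. We claim that
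\begin{equation}\label{slide}
(x+se,y+se)\in Z\qquad\mbox{for all }s\ge0.
\end{equation}
Otherwise, let $s_*<\infty$ be the infimum of the $s\geq 0$ for which this fails. The set $\Sigma$ is closed and $\mo$ is invariant under common translations, so the pair belongs to $Z$ for all $s\in[0,s_*]$. Along this path the vector $b$ is constant. By \eqref{eq_b}, both $P(x+se)$ and $P(y+se)$ are nondecreasing on $[0,s_*]$. They are therefore positive at $s_*$, and both endpoints are interior to $\Sigma$. This contradicts the definition of $s_*$, and proves \eqref{slide}.

\smallskip
\noindent$\diamond$ \emph{Conclusion.} Suppose that $b\ne0$ and take $e=b$. Then $s\mapsto P(x+sb)$ is nondecreasing on $[0,\infty)$. It is strictly increasing near $s=0$, because $\rho>0$ a.e.\ near $x$. But there are $s_k\to\infty$ with $s_kb\to0$ in $\T^d$, and then $P(x+s_kb)\to P(x)$ by continuity at $x$. This is impossible, so $b=0$. Now \eqref{slide} holds for every $e\in\R^d$, and hence $\Sigma=\T^d$.
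\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fill}]
Suppose that the theorem fails for some $\Lambda$ and $\ell$. Take $T=2n$ and $\delta=a=1/n$, and translate in time. We obtain solutions $(\rho_n,u_n,R_n)$ on $[-n,n]$, with weights satisfying \eqref{ass_phi}, such that $\ml_n\le\Lambda$ and
\begin{equation}\label{contra}
\int_{-n}^n\md_n\,dt\le\frac1n,\qquad
\inf_{x}\int_{B(x,\ell)}\rho_n(y,t)\,dy<\frac1n\quad\mbox{for all }|t|\le n.
\end{equation}

\smallskip
\noindent$\diamond$ \emph{Compactness.} By \eqref{est_lip} and Lemma \ref{lem_G}, the functions $\rho_n(t)$ are equi-integrable and weakly equicontinuous in $t$. Along a subsequence, $\rho_n(t)\rightharpoonup\rho(t)$ in $L^1$ for every $t\in\R$. The pairings with continuous functions converge locally uniformly in time, and $\int\rho(t)\,dx=1$. By \eqref{contra}, each $\rho(t)$ vanishes on some ball, so
\begin{equation}\label{hole}
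\supp\rho(t)\ne\T^d\qquad\mbox{for every }t\in\R.
\end{equation}

Proposition \ref{prop_G} and Lemma \ref{lem_G} bound $\rho_n$ in $L^{\gamma+1/d}(\T^d\times(-k,k))$ for every $k$. We may thus assume that $p(\rho_n)\rightharpoonup P$ in $L^{1+1/(d\gamma)}_{loc}(\T^d\times\R)$. By convexity, $P\ge p(\rho)$. On bounded subsets of $\{\rho=0\}$ we have $\rho_n\to0$ in $L^1$, and hence in $L^\gamma$ by interpolation. So $P=0$ there, and
\begin{equation}\label{same}
\{P>0\}=\{\rho>0\}\qquad\mbox{up to a null set}.
\end{equation}
Finally,
\begin{equation}\label{tensor}
\rho_n(y,t)\,p(\rho_n(x,t))\to\rho(y,t)P(x,t),\qquad\rho_n(x,t)\rho_n(y,t)\to\rho(x,t)\rho(y,t)
\end{equation}
in distributions. For test functions $\alpha(x)\beta(y)\eta(t)$, this holds because $\int\beta\rho_n\,dy$ converges locally uniformly in time. The general case follows by density and the $L^1$ bounds.

\smallskip
\noindent$\diamond$ \emph{No pair communicates.} By \eqref{est_D} and $\mk_n\le2\Lambda$,
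\[
\iint_\mo\Big(|J_n|\,(1+|u_n|+|u_n'|)+\rho_n'|R_n|+\rho_n|R_n'|\Big)dxdy+\int|A_n|\,dx\le C\big(\md_n^{1/2}+\md_n\big).
\]
The right side tends to zero in $L^1_{loc}(\R)$. We pass to the limit in \eqref{eq_J} on $\mo\times\R$, using \eqref{tensor}. Taking a countable dense family of test functions, we see that $(\rho(t),P(t))$ satisfies \eqref{eq_static} for a.e.\ $t$. Lemma \ref{lem_rigid}, \eqref{hole} and \eqref{same} now give
\begin{equation}\label{nopair}
P(x,t)\rho(y,t)=0\qquad\mbox{a.e.\ on }\mo\times\R.
\end{equation}

\smallskip
\noindent$\diamond$ \emph{The clusters expand.} Choose an even $w\in C^\infty(\T^d)$ with $w(z)=|z|^2/2$ for $|z|\le r_*$ and $w(z)=0$ for $|z|\ge r_2$. Consider the first integral on the right of \eqref{eq_vir}. Its integrand is nonnegative for $|x-y|\le r_*$ and vanishes for $|x-y|\ge r_2$. The remaining region lies in $\mo$, so \eqref{est_D} bounds the integral from below by $-C\md_n$. The force term is at most $C\md_n^{1/2}$ in absolute value.

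Set $V(t):=\iint w(x-y)\rho(x,t)\rho(y,t)\,dxdy$. Letting $n\to\infty$ and using \eqref{tensor} and \eqref{nopair}, we obtain in distributions on $\R$
\[
\frac{d^2V}{dt^2}\ge2\iint\Delta w(x-y)P(x,t)\rho(y,t)\,dxdy
=2d\iint_{|x-y|\le r_*}P(x,t)\rho(y,t)\,dxdy.
\]
By \eqref{same}, the last integral is positive for a.e.\ $t$. Hence $V$ is convex and not constant on $\R$. Since $|V|\le\|w\|_{L^\infty}$, this is a contradiction.
\end{proof}

\section{Large-time behavior}\label{sec:lg}

We first show that control of the velocity fluctuation on a short time interval already gives control of the whole Lyapunov function.

\begin{lemma}\label{lem_window}
Let $s\ge0$ and $0<\tau\le1$. If $\mk\le\Gamma\md$ a.e.\ on $(s,s+\tau)$, then
\[
\ml(s+\tau)\le C_0\tau^{-3}(\Gamma+\phi_1)\int_s^{s+\tau}\md\,dt,\qquad C_0=C_0(d,\kappa).
\]
\end{lemma}
\begin{proof}
Fix $\zeta_0\in C_c^\infty(0,1)$ with $\int_0^1\zeta_0^2\,dt=1$, and put $\zeta(t)=\zeta_0((t-s)/\tau)$. The monotonicity of $\ml$, the inequality $H\le G$ and Proposition \ref{prop_G} give
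\[
\tau\ml(s+\tau)\le\int_s^{s+\tau}\zeta^2\Big(\frac12\mk+\int G(\rho)\,dx\Big)dt
\le C_0\int_s^{s+\tau}\big(\tau^{-2}\mk+\phi_1\md\big)\,dt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_large}]
Let $T,\delta,a$ be given by Theorem \ref{thm_fill} with $\ell=h/4$. We claim that there is $M_1$, depending only on $\Lambda$ and the parameters, such that
\begin{equation}\label{claim}
\ml(s+T+1)\le M_1\int_s^{s+T+1}\md\,dt\qquad\mbox{for all }s\ge0.
\end{equation}

\smallskip
\noindent\textbf{Proof of the claim.} If the integral in \eqref{claim} exceeds $\delta$, then \eqref{claim} holds with $M_1=\Lambda/\delta$. Otherwise, Theorem \ref{thm_fill} provides $t_*\in[s,s+T]$ at which every ball of radius $h/4$ has mass at least $a$.

For each grid cube $Q$, choose $\chi_Q\in C_c^1(Q)$ with $0\le\chi_Q\le1$ and $|\nabla\chi_Q|\le8/h$, equal to one on the concentric ball of radius $h/4$. Put $\tau=\min\{1,ah/(16\sqrt{2\Lambda})\}$. By \eqref{est_lip},
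\[
\frac a2\le\int_Q\rho(t)\,dx\le1\qquad\mbox{for all }Q\mbox{ and all }t\in[t_*,t_*+\tau].
\]
Lemma \ref{lem_poin} gives $\mk\le C_dN^2\phi_0^{-1}a^{-2}\md$ a.e.\ on this interval. Since $\ml(s+T+1)\le\ml(t_*+\tau)$, Lemma \ref{lem_window} proves \eqref{claim}.

\smallskip
\noindent$\diamond$ \emph{The energy becomes small.} From \eqref{claim} and \eqref{energy},
\[
\ml(s+T+1)\le\frac{M_1}{1+M_1}\,\ml(s)\qquad\mbox{for all }s\ge0.
\]
Hence there is $T_0$, depending only on $\Lambda$ and the parameters, such that $\ml(T_0)\le\kappa h^{2d}/8$.

\smallskip
\noindent$\diamond$ \emph{The rate.} By the Csisz\'ar--Kullback--Pinsker inequality and Lemma \ref{lem_G},
\begin{equation}\label{ckp}
\|\rho(t)-1\|_{L^1}^2\le2\int\rho\ln\rho\,dx\le\frac2\kappa\,\ml(t)\qquad\mbox{for a.e. }t.
\end{equation}
So for a.e.\ $t\ge T_0$, every grid cube has mass between $h^d/2$ and $3h^d/2$. Since $N\le7\sqrt d/\omega$, Lemma \ref{lem_poin} yields
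\[
\mk\le C_d\,\phi_0^{-1}\omega^{-d-2}\,\md\qquad\mbox{a.e.\ on }(T_0,\infty).
\]
We apply Lemma \ref{lem_window} with $\tau=1$ and use \eqref{energy}. For $s\ge T_0$ this gives
\[
\ml(s+1)\le M_2\big(\ml(s)-\ml(s+1)\big),\qquad M_2:=C_0\big(C_d\,\phi_0^{-1}\omega^{-d-2}+\phi_1\big).
\]
Now $\ln(1+1/M_2)\ge1/(1+M_2)\ge\lambda$ for a suitable $c=c(d,\kappa)$. Thus $\ml(s+1)\le e^{-\lambda}\ml(s)$ for $s\ge T_0$. Since $\ml$ is nonincreasing,
\[
\ml(t)\le e^{\lambda(T_0+1)}\,\ml_0\,e^{-\lambda t}\qquad\mbox{for all }t\ge0.
\]
The last assertion of the theorem follows from \eqref{ckp}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem_cross}}\label{app}

Write $\mb[\rho]=\nabla\psi$ and $M=I+\nabla^2\psi$, so that $M>0$ and $\det M=\rho$. The momentum equation gives
\begin{align*}
\frac{d}{dt}\int m\cdot\nabla\psi\,dx
&=\int m\cdot\nabla\pa_t\psi\,dx+\int S:\nabla^2\psi\,dx+\int p(\rho)\Delta\psi\,dx+\int g\cdot\nabla\psi\,dx\\
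&=:I_1+I_2+I_3+I_4.
\end{align*}

\noindent$\diamond$ \emph{Estimate of $I_1+I_2$.} The cofactor matrix $\rho M^{-1}$ is divergence free. Differentiating $\det M=\rho$ in time, we find
\[
\nabla\cdot\big(\rho M^{-1}\nabla\pa_t\psi\big)=\pa_t\rho=-\nabla\cdot m.
\]
Testing with $\pa_t\psi$ shows that $I_1=-X$, where
\[
X:=\int\rho\,\nabla\pa_t\psi\cdot M^{-1}\nabla\pa_t\psi\,dx\ge0.
\]
By the Cauchy--Schwarz inequality and $S\ge m\otimes m/\rho$,
\[
X=-\int m\cdot\nabla\pa_t\psi\,dx\le X^{1/2}\Big(\int\frac{m\cdot Mm}{\rho}\,dx\Big)^{1/2}\le X^{1/2}\Big(\int S:M\,dx\Big)^{1/2}.
\]
Hence $X\le\int S:M\,dx$. Since $I_2=\int(S:M-\tr S)\,dx$, we obtain
\[
I_1+I_2\ge-\int\tr S\,dx.
\]

\noindent$\diamond$ \emph{Estimate of $I_3$.} The inequality between the arithmetic and geometric means gives
\[
\Delta\psi=\tr M-d\ge d(\rho^{1/d}-1).
\]
As $p\ge0$ and $\int(\rho-1)\,dx=0$, it follows that $I_3\ge\int G(\rho)\,dx$. Adding the two estimates and $I_4$ proves the lemma. \qed

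\end{document}
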